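\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\TableGen}{\texttt{TABLEGEN}}
\newcommand{\Plant}{\texttt{Plant}}
\newcommand{\Draw}{\texttt{Draw}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}

\title{A short proof that sparse contingency tables\\
can be generated uniformly in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arman, Gao and Wormald proved that a contingency table with given marginals
can be sampled exactly uniformly in expected time $O(M)$ when $5\Delta^4<M$.
Here $M$ is the sum of the entries and $\Delta$ is the largest row or column
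sum. We give a short, self-contained proof of their theorem, including its
space bound, using a different algorithm. It plants a few random cycles in
the pairing model, accepts them with an explicit probability, and matches the
remaining points at random. No switchings are needed, and the time bound holds
whenever $\Delta^4=O(M)$.
\end{abstract}

\section{Introduction and main results}

Fix positive integer vectors $\bfs=(s_1,\ldots,s_m)$ and
$\bft=(t_1,\ldots,t_n)$ having the same sum $M$, and write $\Delta$ for the
largest of their components. By a \emph{table} we mean a contingency table
with marginals $(\bfs,\bft)$, that is, an $m\times n$ array $A=(a_{ij})$ of
nonnegative integers whose row sums are given by $\bfs$ and whose column sums
are given by $\bft$. Arman, Gao and Wormald~\cite{AGW21} showed how to generate
an exactly uniform table in expected time $O(M)$ when $5\Delta^4<M$. Here we
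obtain the same guarantees from a much simpler algorithm, \TableGen. Its
analysis rests on one counting identity and two elementary estimates.

Many samplers for tables are approximate and apply to special marginals, such
as large ones~\cite{DKM} or those with boundedly many rows~\cite{CDGJM}. Exact
samplers have been based on dynamic programming~\cite{MH} and on probabilistic
divide-and-conquer~\cite{DZ}. A recent preprint~\cite{OAI} gives an exact
sampler for arbitrary marginals with polynomial expected running time. For the
linear bound, we know of no proof other than that of~\cite{AGW21}. That proof
belongs to the switching method, which McKay and Wormald~\cite{MW} developed
for generating simple graphs and which was accelerated in~\cite{AGW19}. Riordan
and Wormald~\cite{RW} have since simplified the method for regular simple
graphs.

Our starting point is a different classical method. Dixon and Wilf~\cite{DW}
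used Burnside's lemma to sample an orbit of a group action uniformly, by
generating an object together with one of its automorphisms. Wormald~\cite{W87},
in work on unlabelled graphs, showed that upper bounds and restarts can replace
the exact counts that this requires. Jerrum~\cite{J} turned the same principle
into a Markov chain, the Burnside process. Tables are the orbits of a group
acting on pairings, and their Burnside process was studied by
Dittmer~\cite[Chapter~5]{Dit} and by Diaconis and Howes~\cite{DH}. We take
from these works the idea of attaching an automorphism to a pairing, the
decomposition of that automorphism into cycles, and the use of restarts. Our
contribution is a direct way of proposing the cycles, which makes the method
exact and linear for sparse tables. The proofs below do not rely on any of the
cited results.

We prove the following.

\begin{thm}\label{thm:main}
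For all marginals $(\bfs,\bft)$, algorithm \TableGen\ halts with probability
$1$ and outputs a uniformly random table. Every execution uses
$O(mn\log(\Delta+1))$ bits of space. For each fixed $C>0$, the expected
running time is $O(M)$ on inputs with $\Delta^4\le CM$.
\end{thm}

\begin{remark}\label{rem:model}
\leavevmode
\begin{itemize}
\item[(a)] The case $C=1/5$ gives all the guarantees of
\cite[Theorem~1]{AGW21}. The assumption made there, that $(\bfs,\bft)$ is the
degree sequence of a simple bipartite graph, is not needed. We do not treat the
companion theorem of~\cite{AGW21} on loopless multigraphs.
\item[(b)] We measure time on a random access machine with words of
$O(\log M)$ bits. An arithmetic operation on words, or the generation of a word
of fair random bits, takes constant time. Longer integers are charged word by
word. Since $mn$ can far exceed $M$, a sparse table is returned as the list of
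its nonzero entries.
\item[(c)] All random choices are exact. To choose uniformly from
$\{0,\ldots,b-1\}$, draw a random integer with as many binary digits as $b$,
and repeat until it is less than $b$. This takes at most two attempts on
average, all in the same space.
\end{itemize}
\end{remark}

The algorithm of~\cite{AGW21} first generates a uniform simple bipartite graph
using~\cite{AGW19}. It then inserts multiple edges by switchings, which are
directed by an auxiliary Markov chain and corrected by three kinds of
rejection. Tables with very many edges in multiple edges are produced by a
separate enumeration procedure, called with tiny probability. None of these
components appears here. The main difficulty remains that an exact sampler
must give even the most atypical table the right probability. We meet it by
giving the number of cycles a negative binomial distribution. Its tail is
heavy enough that a single formula for the acceptance probability covers every
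table.

\section{Overview}\label{sec:overview}

The algorithm has two branches, and the input determines which is used.

\begin{quote}
\textbf{algorithm} \TableGen$(\bfs,\bft)$\\
\textbf{if} $M\ge100\Delta^2$, call \Plant\ repeatedly until it outputs a table;\\
\textbf{else} fill an $m\times n$ array with independent uniform elements of
$\{0,\ldots,\Delta\}$, repeating until its marginals are $(\bfs,\bft)$, and
output it.
\end{quote}

The second branch is there only so that every input is covered. It receives
just finitely many inputs with $\Delta^4\le CM$.

Procedure \Plant\ works in the pairing model~\cite{Bol}. Take disjoint sets of
\emph{points} $X_1,\ldots,X_m$, $Y_1,\ldots,Y_n$ with $|X_i|=s_i$ and
$|Y_j|=t_j$, and put $X=\bigcup_i X_i$ and $Y=\bigcup_j Y_j$. A \emph{pair} is
an element of $X\times Y$, and the sets $X_i\times Y_j$ are the \emph{cells}.
Pairs are \emph{disjoint} if no two of them share a point. A \emph{pairing} is
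a set $P$ of $M$ disjoint pairs. Its table is given by
$a_{ij}=|P\cap(X_i\times Y_j)|$. In particular, at least one table exists.

A uniform pairing gives the table $A$ with probability proportional to
$1/\prod_{i,j}a_{ij}!$. To cancel this bias we attach to the pairing a
permutation of its pairs within cells, and record the nontrivial cycles of
that permutation as follows.

For $k\ge2$, a \emph{$k$-block}, or block of \emph{length} $k$, is a sequence
of $k$ disjoint pairs from one cell. Necessarily $k\le\Delta$. A \emph{marking}
is a sequence $\Gamma=(\gamma_1,\ldots,\gamma_c)$ of $c\ge0$ blocks, no two of
which share a point. Given $\Gamma$, we always write $k_1,\ldots,k_c$ for the
lengths of its blocks, and set
\[
r=k_1+\cdots+k_c,\qquad w(\Gamma)=\frac1{c!\,k_1\cdots k_c}.
\]
Thus $2c\le r\le M$. We write $\Gamma\subseteq P$ if every pair of $\Gamma$
belongs to $P$.

\begin{lemma}\label{lem:identity}
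Let $W=\prod_i s_i!\prod_j t_j!$. For every table $A$,
\[
\sum_{P\text{ with table }A}\ \ \sum_{\Gamma\subseteq P}w(\Gamma)=W.
\]
\end{lemma}

\begin{proof}
A pairing with table $A$ is obtained by splitting each $X_i$ into parts of
sizes $a_{i1},\ldots,a_{in}$, splitting each $Y_j$ into parts of sizes
$a_{1j},\ldots,a_{mj}$, and matching corresponding parts. So there are
$W/\prod_{i,j}a_{ij}!$ such pairings.

Fix one of them, $P$. Exactly $\prod_{i,j}a_{ij}!$ permutations of the set $P$
keep every pair in its cell. Reading blocks as cycles turns each marking
$\Gamma\subseteq P$ into such a permutation. A permutation whose nontrivial
cycles have lengths $k_1,\ldots,k_c$ arises from exactly $c!\,k_1\cdots k_c$
markings, since we may order these cycles and choose where each begins. Hence
the inner sum is $\prod_{i,j}a_{ij}!$.
\end{proof}

It therefore suffices to generate $(\Gamma,P)$, with $\Gamma\subseteq P$, with
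probability proportional to $w(\Gamma)$. We choose $\Gamma$ first and then
extend it to $P$.

Section~\ref{sec:plant} defines \Plant, and Section~\ref{sec:analysis} analyses
one call of it. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}.
The two estimates, Lemmas~\ref{lem:alpha} and~\ref{lem:success}, are proved in
the Appendix.

\section{Procedure \Plant}\label{sec:plant}

Whenever \Plant\ is discussed we assume $M\ge100\Delta^2$. Set
$N=\lfloor M/50\rfloor$, so that
\[
N\ge2\Delta^2\qquad\text{and}\qquad M/100\le N\le M/50.
\]
We write $(x)_k=x(x-1)\cdots(x-k+1)$. Blocks are proposed by the following
subroutine, which returns either a block or a \emph{blank}.

\begin{quote}
\textbf{procedure} \Draw
\begin{enumerate}
\item Choose an integer $k\ge2$ with probability $2^{1-k}$. If $k>\Delta$,
return a blank.
\item Choose a pair $z_1\in X\times Y$ uniformly, and let $Q$ be its cell.
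\item Choose $u_2,\ldots,u_k$ independently and uniformly from
$\{1,\ldots,N\}$. If some $u_l$ exceeds $|Q|$, return a blank. Otherwise let
$z_l$ be the $u_l$-th pair of $Q$ in lexicographic order.
\item Return $(z_1,\ldots,z_k)$ if these pairs are disjoint, and a blank if not.
\end{enumerate}
\end{quote}

Every cell has at most $\Delta^2\le N$ pairs, so for every $k$-block $\gamma$,
\begin{equation}\label{eq:draw}
\pr(\Draw\text{ returns }\gamma)=M^{-2}(2N)^{1-k}.
\end{equation}
Let $p_k$ be the probability that \Draw\ returns some $k$-block, and let
$p=\sum_{k\ge2}p_k$. There are at most $M^2\Delta^{2k-2}$ blocks of length $k$.
Consequently
\begin{equation}\label{eq:p}
p_k\le q^{k-1}\quad\text{and}\quad p\le\frac{4q}3\le\frac13,
\qquad\text{where } q=\frac{\Delta^2}{2N}\le\frac14.
\end{equation}

\begin{quote}
\textbf{procedure} \Plant
\begin{enumerate}
\item Call \Draw\ until it has returned $N+1$ blanks, and let $\Gamma$ be the
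sequence of blocks returned. \textbf{Reject} as soon as a block shares a point
with an earlier one.
\item \textbf{Reject} with probability $1-\alpha(\Gamma)$, where
\[
\alpha(\Gamma)=\frac{M^{2c}\,(2N)^{r-c}}{(N+c)_c\,(M)_r\,k_1\cdots k_c}.
\]
\item Extend the pairs of $\Gamma$ to a pairing $P$ by matching the $M-r$
unused points of $X$ to those of $Y$ uniformly at random. \textbf{Output} the
table of $P$.
\end{enumerate}
\end{quote}

A rejection ends the call with no output. The next lemma, proved in
Appendix~A1, shows that Step~2 makes sense.

\begin{lemma}\label{lem:alpha}
Every marking $\Gamma$ satisfies $\alpha(\Gamma)\le1$.
\end{lemma}

This lemma is the reason for the stopping rule in Step~1. A Poisson number of
blocks would supply the factor $1/c!$ in $w(\Gamma)$, but it would leave the
unbounded factor $M^r/(M)_r$ in the acceptance probability. Waiting for $N+1$
blanks supplies an extra factor $\prod_{i=1}^c(1+i/N)$. This is large enough to
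compensate, yet it is bounded for the typical values $c=O(\Delta^2)$ when
$\Delta^4=O(M)$.

\section{Uniformity, time and space complexity of \Plant}\label{sec:analysis}

\begin{thm}\label{thm:uniform}
A call of \Plant\ outputs each table with the same positive probability,
namely $(1-p)^{N+1}W/M!$.
\end{thm}

\begin{proof}
Step~1 produces a given marking $\Gamma$ exactly when the draws consist of the
blocks of $\Gamma$ in order, interleaved with $N$ blanks, and followed by one
more blank. By~\eqref{eq:draw}, this has probability
\[
\binom{N+c}{c}(1-p)^{N+1}M^{-2c}(2N)^{c-r}.
\]
Multiplying by $\alpha(\Gamma)$ gives
\begin{equation}\label{eq:accept}
\pr(\text{Step 3 is reached with the marking }\Gamma)
=(1-p)^{N+1}\,\frac{w(\Gamma)}{(M)_r}.
\end{equation}
Step~3 then chooses each pairing $P\supseteq\Gamma$ with probability
$1/(M-r)!$. So $(\Gamma,P)$ is generated with probability
$(1-p)^{N+1}w(\Gamma)/M!$. Now apply Lemma~\ref{lem:identity}.
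\end{proof}

\begin{thm}\label{thm:cost}
A call of \Plant\ takes expected time $O(M+\Delta^4)$, and always uses
$O(M\log M)$ bits of space.
\end{thm}

\begin{proof}
Number the points of each $X_i$ and each $Y_j$ consecutively. Store the first
point of each of these sets, and for each point store its set and a flag
showing whether it has been used. This takes $O(M)$ time and words. The $u$-th
pair of a cell can then be found with one division.

In \Draw, generate $k$ by tossing a fair coin, stopping early if $k$ exceeds
$\Delta$. Given $k$, the call takes expected time $O(k^2)$, including the test
of the flags. Since $\ex k^2=O(1)$, each draw takes expected time $O(1)$. A
marking has at most $M/2$ blocks, so Step~1 makes at most $N+M/2+1\le M$ draws.
It thus takes expected time $O(M)$ and stores $O(M)$ words.

In Step~2, the numerator and denominator of $\alpha(\Gamma)$ are each a product
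of at most $2r$ integers not exceeding $M$. Schoolbook multiplication computes
them in time $O(1+r^2)$, using $O(1+r)=O(M)$ words. By
Remark~\ref{rem:model}(c), the random decision can be made within the same
space and expected time. To estimate $\ex r^2$, put $r=0$ if Step~1 rejects,
and regard the draws as an initial segment of $M$ independent draws. Let
$L_1,\ldots,L_M$ be their lengths, a blank having length $0$. Then
$r\le L_1+\cdots+L_M$, and~\eqref{eq:p} gives
\[
\ex L_1\le\ex L_1^2\le\sum_{k\ge2}k^2q^{k-1}=O(q)=O(\Delta^2/M).
\]
Hence $\ex r^2\le M\,\ex L_1^2+M^2(\ex L_1)^2=O(\Delta^4)$.

Step~3 is a random shuffle followed by a tally. For the tally, scan
$X_1,\ldots,X_m$ in turn with one array of $n$ counters, and after each row
report and clear only the counters that were used. This takes expected time
$O(M)$ and uses $O(M)$ words.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

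In either branch, \TableGen\ repeats independent attempts, and an attempt
outputs every table with the same positive probability. For the first branch
this is Theorem~\ref{thm:uniform}. For the second it holds because no entry of
a table exceeds $\Delta$. Hence \TableGen\ halts with probability $1$, and its
output is uniform.

Space is reused between attempts. The second branch stores $mn$ entries from
$\{0,\ldots,\Delta\}$ and a bounded number of counters, which takes
$O(mn\log(\Delta+1))$ bits. The first uses $O(M\log M)$ bits by
Theorem~\ref{thm:cost}. In that branch $M/\Delta^2\ge1$, so
\[
\log M=\log(M/\Delta^2)+2\log\Delta
=O\bigl((M/\Delta^2)\log(\Delta+1)\bigr).
\]
Since $m,n\ge M/\Delta$, it follows that $M\log M=O(mn\log(\Delta+1))$.

For the running time we need a bound on the number of attempts, which is
proved in Appendix~A2.

\begin{lemma}\label{lem:success}
There is an absolute constant $K$ such that a call of \Plant\ outputs a table
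with probability at least $\exp(-K\Delta^4/M)$.
\end{lemma}

Whether a call is made depends only on the earlier calls. The expected total
time in the first branch is therefore the expected time of one call divided by
the probability that it succeeds. By Theorem~\ref{thm:cost} and
Lemma~\ref{lem:success}, this is
\[
O\bigl((M+\Delta^4)\exp(K\Delta^4/M)\bigr),
\]
which is $O(M)$ when $\Delta^4\le CM$. Finally, an input with $\Delta^4\le CM$
that reaches the second branch satisfies $M^2<10^4\Delta^4\le10^4CM$, so
$M<10^4C$. There are finitely many such inputs, and each has finite expected
running time. They affect only the implied constant. \qed

\section*{Appendix}

\subsection*{A1. Proof of Lemma~\ref{lem:alpha}}

The empty marking has $\alpha=1$, so assume $c\ge1$. Write
\begin{equation}\label{eq:factors}
\alpha(\Gamma)=\frac{M^r}{(M)_r}\cdot\Bigl(\frac{2N}{M}\Bigr)^{r-2c}
\cdot\prod_{i=1}^c\Bigl(1+\frac iN\Bigr)^{-1}\cdot\prod_{l=1}^c\frac2{k_l}.
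\end{equation}
For the first factor, expand $-\ln(1-i/M)$ as a power series and use $r\le M$:
\[
\ln\frac{M^r}{(M)_r}
=\sum_{j\ge1}\frac1{jM^j}\sum_{i=0}^{r-1}i^j
\le\sum_{j\ge1}\frac{r^{j+1}}{j(j+1)M^j}
\le\frac{r^2}M\sum_{j\ge1}\frac1{j(j+1)}=\frac{r^2}M.
\]
The second factor is at most $e^{-2(r-2c)}$, because $2N/M\le1/25<e^{-2}$.
For the third, put $\theta=2c/M\in(0,1]$, so that $i/N\ge\theta\cdot25i/c$.
The weighted AM--GM inequality gives $1+\theta y\ge y^\theta$ for $y>0$.
Using $c!\ge(c/e)^c$ and $25>e^3$, we obtain
\[
\prod_{i=1}^c\Bigl(1+\frac iN\Bigr)
\ge\Bigl(\frac{25^c\,c!}{c^c}\Bigr)^{\theta}
\ge e^{2c\theta}=e^{4c^2/M}.
\]
The last factor in~\eqref{eq:factors} is at most $1$. As $2c\le r\le M$, these
bounds combine to give
\[
\ln\alpha(\Gamma)\le\frac{r^2-4c^2}M-2(r-2c)
=(r-2c)\Bigl(\frac{r+2c}M-2\Bigr)\le0. \tag*{\qed}
\]

\subsection*{A2. Proof of Lemma~\ref{lem:success}}

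Let $B$ be the number of $2$-blocks, and put
$\lambda=B/(2M^2)\le\Delta^2/2$. Let $D_c$ be the number of markings that
consist of $c$ blocks of length $2$. Sum~\eqref{eq:accept} over these markings
only, and use $(M)_{2c}\le M^{2c}$. This shows that the probability of an
output is at least
\begin{equation}\label{eq:lower}
(1-p)^{N+1}\sum_{c\ge0}\frac{D_c}{c!\,(2M^2)^c}.
\end{equation}

By~\eqref{eq:draw} we have $p_2=\lambda/N$, so~\eqref{eq:p} gives
$p+p^2=\lambda/N+O(q^2)$. Since $p\le1/3$, we have $\ln(1-p)\ge-p-p^2$, and
hence
\begin{equation}\label{eq:first}
(N+1)\ln(1-p)\ge-\lambda-\lambda/N-O(Nq^2)\ge-\lambda-O(\Delta^4/M).
\end{equation}

A given point lies in at most $2M\Delta^2$ blocks of length $2$: choose the
position of its pair in the block, its partner in that pair, and the other
pair from the same cell. A $2$-block has four points, so it shares a point with
at most $d=8M\Delta^2$ blocks of length $2$, itself included. Let
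$h=\lfloor B/d\rfloor$. Choosing blocks one at a time gives, for $0\le c\le h$,
\[
D_c\ge\prod_{i=0}^{c-1}(B-id)\ge(h)_c\,d^c.
\]
Put $\delta=d/(2M^2)=4\Delta^2/M$. The sum in~\eqref{eq:lower} is then at
least $\sum_{c=0}^h\binom hc\delta^c=(1+\delta)^h$. Since
$h=\lfloor\lambda/\delta\rfloor$, we have $\lambda-\delta\le h\delta\le\lambda$,
and so
\begin{equation}\label{eq:second}
h\ln(1+\delta)\ge h\delta-h\delta^2\ge\lambda-\delta-\lambda\delta
\ge\lambda-O(\Delta^4/M).
\end{equation}
Adding~\eqref{eq:first} and~\eqref{eq:second} cancels $\lambda$. All the
implied constants are absolute, so~\eqref{eq:lower} is at least
$\exp(-K\Delta^4/M)$ for an absolute constant $K$. \qed

\end{document}
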